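\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{The free energy of the symmetric Little model\\ is given by the Parisi formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the symmetric Little model, which describes the stationary state of a mean field spin glass under parallel updating, has the free energy of the Sherrington--Kirkpatrick model at every temperature, in zero magnetic field. This was predicted by Brunetti, Parisi and Ritort in 1992. At zero temperature it gives the asymptotic $\ell_\infty\to\ell_1$ norm of a Wigner matrix. For asymmetric couplings we show that the total free energies of the two models differ by a bounded amount. The main tool is the Gaussian correlation inequality, applied one site at a time.
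\end{abstract}

\tableofcontents

\section{Introduction}

The Little model \cite{Li} is a system of $N$ Ising spins that are all updated at the same time, each one according to the field produced by the previous configuration. When the matrix $J$ of the couplings is symmetric this dynamics is reversible. Its stationary law, however, is not the Gibbs measure of the quadratic form $\s\cdot J\s$. It is the marginal of a Gibbs measure on {\it pairs} of configurations, whose energy is the bilinear form $\s\cdot J\tau$, see \cite{Pe}. For Gaussian couplings the quadratic form defines the Sherrington--Kirkpatrick (SK) model, and the problem is to decide whether the two systems have the same free energy per spin. At zero temperature this asks whether
\begin{equation}\label{question}
\max_{\s,\tau\in\{-1,1\}^N}\s\cdot J\tau=(1+o(1))\max_{\s\in\{-1,1\}^N}\s\cdot J\s .
\end{equation}
The left hand side is the $\ell_\infty\to\ell_1$ norm of $J$. It is attained on a cycle of length at most two of the zero temperature dynamics.

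The question was studied numerically by Cabasino, Marinari, Paolucci and Parisi \cite{CMPP}, whose data suggested that the two energies might differ. Brunetti, Parisi and Ritort \cite{BPR} then applied the replica method to the simpler {\it asymmetric} model, where $J_{ij}$ and $J_{ji}$ are independent. They found the thermodynamics of the SK model, and on the basis of simulations they predicted the same for the symmetric model. Stojnic \cite{St} gives an account of this history, and shows by Gaussian comparison that the SK ground state is a lower bound for the asymmetric one; see \cite{Is,BS} for more general bounds of this kind. The difficulty is in the upper bound, because the covariance of the bilinear form is not a convex function of the overlaps and Guerra's interpolation \cite{Gu} gives no information.

There has been much recent progress on non convex models. The asymmetric Little model is the bipartite SK model with two equal species, and Chen, Issa and Mourrat \cite{CIM} proved that its limiting free energy is that of the SK model. Marinari, Mourrat and Parisi \cite{MMP} then bounded the difference per spin by $O(N^{-1/5})$. The symmetric model, the one that comes from the reversible dynamics, is not covered by these results. Each coupling appears twice in it, so that it is a model with vector spins, and the overlap $\s\cdot\tau$ is an additional order parameter. For general non convex vector spins, Chen, Ho and Issa \cite{CHI} express the limiting free energy as a minimum over solutions of infinite dimensional Hamilton--Jacobi equations. This does not say whether the limit is Parisi's, and to our knowledge both the prediction of \cite{BPR} for symmetric couplings and (\ref{question}) have remained open.

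In this paper we prove both. The idea is to write the state of site $i$ as a sign $\s_i$ and a {\it type} $t_i=\s_i\tau_i$. The partition function is then the sum of two terms, one for each value of $t_i$, and each term is a positive combination of hyperbolic cosines of the cavity fields at $i$. By Royen's Gaussian correlation inequality \cite{Ro}, the free energy can only increase if the two types are given independent couplings. When this has been done at every site, the covariance has become a convex function of the overlaps, up to a bounded error. Slepian's inequality compares the same two models in the opposite direction. So the Little model is equivalent to a convex model, with an error that is bounded in $N$, and the convex model can be solved.

The argument applies to every degree of symmetry between the asymmetric and the symmetric model. It also allows an inertia term in the dynamics. We first fix the notation and recall what we need about the SK model.

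\subsection{The SK model and the Parisi formula}

Let $\Sigma_N:=\{-1,1\}^N$. With $g_{ij}$ independent standard Gaussian variables we set
\[
H^{\SK}_N(\s):=\frac1{\sqrt{2N}}\sum_{i,j=1}^N g_{ij}\s_i\s_j,\qquad
Z^{\SK}_N(\beta):=\sum_{\s\in\Sigma_N}e^{\beta H^{\SK}_N(\s)} .
\]
The covariance of $H_N^{\SK}$ is $(\s\cdot\s')^2/(2N)$.

Given $k\ge1$ and sequences $0<m_1\le\dots\le m_k\le1$ and $0=q_0\le\dots\le q_k=1$, let $\varphi_k(z):=\ln(2\cosh z)$ and, with $g$ standard Gaussian,
\[
\varphi_{l-1}(z):=\frac1{m_l}\ln\E\exp\Big\{m_l\,\varphi_l\big(z+\beta\sqrt{q_l-q_{l-1}}\,g\big)\Big\}.
\]
The {\it Parisi functional} and its infimum are
\begin{equation}\label{parisi}
\cP(m,q):=\varphi_0(0)-\frac{\beta^2}4\sum_{l=1}^k m_l(q_l^2-q_{l-1}^2),\qquad
P(\beta):=\inf_{k,m,q}\cP(m,q).
\end{equation}
The following facts are well known.

\begin{proposition}\label{known}
\begin{itemize}
\item[a)] {\rm\cite{Gu,Ta}} The quantity $N^{-1}\E\ln Z_N^{\SK}(\beta)$ is at most $P(\beta)$ for every $N$, and converges to $P(\beta)$.
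\item[b)] {\rm\cite{ALR,To,Ta2}} The function $P$ is differentiable. We have $P(\beta)=\ln2+\beta^2/4$ for $\beta\le1$, and $P'(\beta)<\beta/2$ for $\beta>1$.
\end{itemize}
\end{proposition}

The last inequality combines the formula $P'(\beta)=\frac\beta2(1-\int q^2d\mu_\beta)$ of \cite{Ta2} with the fact that the Parisi measure $\mu_\beta$ is not $\delta_0$ for $\beta>1$ \cite{To}. Letting $\beta\to\infty$ in a) we see that $N^{-1}\E\max H_N^{\SK}$ is at most, and converges to, the {\it Parisi constant}
\[
P_*:=\lim_{\beta\to\infty}P(\beta)/\beta\simeq0.763 .
\]

\subsection{The parallel dynamics}

For $\eta\in[0,1]$ let $J$ be the centered Gaussian $N\times N$ matrix with
\[
\E J_{ij}J_{kl}=\delta_{ik}\delta_{jl}+\eta\,\delta_{il}\delta_{jk}.
\]
The {\it symmetric} model is $\eta=1$, where $J$ is a GOE matrix. The {\it asymmetric} model is $\eta=0$. On the space $\cX:=\Sigma_N\times\Sigma_N$ of pairs $x=(\s,\tau)$ we define, for $\beta>0$ and $h\in\R$,
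\begin{equation}\label{Z}
H_N(x):=\frac1{\sqrt N}\sum_{i,j=1}^N J_{ij}\s_i\tau_j,\qquad
Z_N(\beta,h):=\sum_{x\in\cX}e^{\beta H_N(x)+\beta h\,\s\cdot\tau}.
\end{equation}
We denote by $\langle\cdot\rangle$ the mean over independent samples $x,x'$ of the corresponding Gibbs measure.

For $\eta=1$ the parallel dynamics is the Markov chain on $\Sigma_N$ with transition probabilities
\[
\pi(\s,\tau)=\prod_{i=1}^N\frac{e^{\beta\tau_i\ell_i(\s)}}{2\cosh\beta\ell_i(\s)},\qquad
\ell_i(\s):=\frac1{\sqrt N}\sum_jJ_{ij}\s_j+h\s_i .
\]
Since $H_N(\s,\tau)=H_N(\tau,\s)$, the chain is reversible, and the Gibbs measure of (\ref{Z}) is the stationary law of two consecutive configurations. The parameter $h$ is an {\it inertia}, as in \cite{DSS,ST}, and not a magnetic field. Little's model is the case $h=0$. For general $h$ the natural term of comparison is a system of two coupled replicas of the SK model:
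\[
Z_N^{(2)}(\beta,h):=\sum_{(\s,\tau)\in\cX}e^{\beta H_N^{\SK}(\s)+\beta H_N^{\SK}(\tau)+\beta h\,\s\cdot\tau}.
\]

The {\it overlap matrix} of $x=(\s,\tau)$ and $x'=(\s',\tau')$ is
\[
R=R(x,x')=\begin{pmatrix}R_{11}&R_{12}\\R_{21}&R_{22}\end{pmatrix}
:=\frac1N\begin{pmatrix}\s\cdot\s'&\s\cdot\tau'\\ \tau\cdot\s'&\tau\cdot\tau'\end{pmatrix},
\]
and we have
\begin{equation}\label{cov}
\E H_N(x)H_N(x')=N\,(R_{11}R_{22}+\eta R_{12}R_{21}).
\end{equation}

\subsection{Results}

We write $W_1$ for the Wasserstein distance of order one between laws on $\R$, and also between random variables with these laws.

\begin{theorem}\label{T}
Let $\beta\in(0,\infty)$.
\begin{itemize}
\item[i)] There is a constant $C=C(\beta)$ such that, for every $\eta\in[0,1]$ and every $N$,
\begin{equation}\label{main}
2\,\E\ln Z_N^{\SK}(\beta)\le\E\ln Z_N(\beta,0)\le2NP(\beta)+C\sqrt{N\ln(N+1)} .
\end{equation}
Almost surely and in mean,
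\begin{equation}\label{limits}
\lim_{N\to\infty}\frac1{2N}\ln Z_N(\beta,0)=P(\beta),\qquad
\lim_{N\to\infty}\frac1{N^{3/2}}\max_{\s,\tau\in\Sigma_N}\s\cdot J\tau=2P_* .
\end{equation}

\item[ii)] For $\eta=1$ and every $h\in\R$ the following two limits exist and are equal:
\[
F(\beta,h):=\lim_{N\to\infty}\frac1N\E\ln Z_N(\beta,h)=\lim_{N\to\infty}\frac1N\E\ln Z_N^{(2)}(\beta,h).
\]
The function $F(\beta,\cdot)$ is differentiable at $h=0$ if and only if $\beta\le1$. Thus the half line $\{h=0,\ \beta>1\}$ is a line of first order phase transitions.

\item[iii)] For every $\eta\in[0,1]$, $h\in\R$ and $N$, the overlaps of the two layers are locked together:
\begin{equation}\label{lock}
\E\big\langle(R_{11}-R_{22})^2+\eta\,(R_{12}-R_{21})^2\big\rangle\le\frac{2(1+\eta)}N .
\end{equation}

\item[iv)] For $\eta=0$ and every $N$,
\begin{equation}\label{bounded}
0\le\E\ln Z_N(\beta,0)-\E\ln Z^{\SK}_{2N}(\beta)\le\beta P_* ,
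\end{equation}
and moreover
\begin{equation}\label{wass}
W_1\big(\ln Z_N(\beta,0),\ln Z_{2N}^{\SK}(\beta)\big)\le\beta P_*+3,\qquad
W_1\big(\max H_N,\max H^{\SK}_{2N}\big)\le P_* .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\rm
For $\eta=1$ the field $H_N(\s,\s)$ has the law of $2H_N^{\SK}(\s)$, so that (\ref{limits}) proves (\ref{question}). The constant in (\ref{lock}) cannot be improved, since the inequality becomes an equality as $\beta\to0$.
\end{remark}

\begin{remark}\rm
By (\ref{bounded}) the rate $N^{-1/5}$ per spin obtained in \cite{MMP} for the bipartite model can be replaced by $N^{-1}$. By (\ref{wass}) any limit theorem for the free energy or the ground state of the SK model, on a scale that tends to infinity, holds for the asymmetric Little model with the same centering and the same limit. For $\beta>1$ a limit theorem for the SK free energy on the scale $N^{1/6}$ is given in the preprint \cite{OA}. We do not use it here.
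\end{remark}

\begin{remark}\rm
The limits in i) and ii) hold, in mean and in probability, for any symmetric matrix $J$ whose entries on and above the diagonal are independent and centered, with uniformly bounded third absolute moments and with variance one off the diagonal. This includes $\pm1$ couplings. The argument is the usual one, see \cite{CH}. The diagonal changes $H_N$ by at most $N^{-1/2}\sum_i|J_{ii}|$. The third derivative of $\ln Z_N$ in an off diagonal coupling is $O(\beta^3N^{-3/2})$, so replacing these couplings one at a time by Gaussian ones changes $\E\ln Z_N$ by $O(\beta^3\sqrt N)$. The variance of $\ln Z_N$ is $O(\beta^2N)$ by the Efron--Stein inequality. The maximum is then recovered from (\ref{zeroT}) below.
\end{remark}

\begin{remark}\rm
Our proof uses the symmetry between the two signs at each site. It does not cover a deterministic magnetic field, and we make no claim for $\eta<0$.
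\end{remark}

\noindent{\bf Notation:}
For matrices of the same size we write $A\cdot B:=\sum_{a,b}A_{ab}B_{ab}$ and $|A|^2:=A\cdot A$. The relation $A\preceq B$ means that $B-A$ is symmetric and positive semidefinite. We set $\cA:=[-1,1]^{2\times2}$ and
\[
c(x):=\frac{\s\cdot\tau}N,\qquad D_c:=\begin{pmatrix}1&c\\c&1\end{pmatrix},\qquad
\cX_{c,\delta}:=\{x\in\cX:\ |c(x)-c|\le\delta\},
\]
so that $R(x,x)=D_{c(x)}$. The classical Gaussian inequalities that we use are collected in Lemma \ref{gauss} of Appendix \ref{AA}.

\section{The decoupled partition function}\label{S2}

We use Ginibre's variables \cite{Gi} and describe $x=(\s,\tau)$ by $(\s,t)$, where $t_i:=\s_i\tau_i$. Then
\begin{equation}\label{HK}
H_N(x)=\sum_{i<j}K_{ij}(t_i,t_j)\s_i\s_j+\frac1{\sqrt N}\sum_iJ_{ii}t_i,\qquad
K_{ij}(a,b):=\frac{bJ_{ij}+aJ_{ji}}{\sqrt N},
\end{equation}
and for $i\ne j$ and $a,b,a',b'\in\{-1,1\}$
\begin{equation}\label{covK}
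\E K_{ij}(a,b)K_{ij}(a',b')=\frac{aa'+bb'+\eta(ab'+a'b)}N .
\end{equation}

More generally, we say that a centered Gaussian family $K=(K_{ij}(a,b))$, indexed by $i\ne j$ and $a,b\in\{-1,1\}$, is {\it admissible} if $K_{ji}(b,a)=K_{ij}(a,b)$ and if the arrays belonging to different unordered pairs $\{i,j\}$ are independent of each other and of the diagonal of $J$. For such a family we set
\[
Z[K]:=\sum_{t\in\Sigma_N}V(t)\sum_{\s\in\Sigma_N}\exp\Big\{\beta\sum_{i<j}K_{ij}(t_i,t_j)\s_i\s_j\Big\},
\]
where $V(t):=\exp\{\beta\sum_i(h+N^{-1/2}J_{ii})t_i\}$. The family in (\ref{HK}) is admissible and gives $Z_N(\beta,h)$.

\subsection{Decoupling at one site}

We need the Gaussian correlation inequality in the monotone form in which Royen proved it, see \cite{Ro}, \cite[Theorem 1]{Ro2} and the exposition \cite{LM}.

\begin{proposition}[Royen]\label{royen}
For $\theta\in[0,1]$ let $Y^\theta$ be a centered Gaussian vector in $\R^n$ with covariance
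\[
\begin{pmatrix}C_{11}&\theta C_{12}\\ \theta C_{21}&C_{22}\end{pmatrix},
\]
where the block matrix at $\theta=1$ is positive definite. Then, for all $r_1,\dots,r_n>0$, the probability $\Prob(|Y^\theta_\alpha|\le r_\alpha\text{ for all }\alpha)$ is nondecreasing in $\theta$.
\end{proposition}

For $u>0$ we have $e^{-u\cosh y}=\int_0^\infty\mathbf 1_{\{|y|\le r\}}\,u\sinh r\,e^{-u\cosh r}\,dr$. Hence, for all $u_1,\dots,u_n>0$,
\begin{equation}\label{mono}
\theta\mapsto\E\exp\Big\{-\sum_\alpha u_\alpha\cosh Y^\theta_\alpha\Big\}\quad\text{is nondecreasing on }[0,1].
\end{equation}
This remains true for a singular covariance: add $\e$ times the identity and let $\e\to0$, the integrand being bounded and continuous.

Let $K$ be admissible, and let $K^{+1},K^{-1}$ be two independent copies of $K$, independent of everything else. For a site $i$ and $\theta\in[0,1]$ we define a new admissible family $K^{i,\theta}$ by
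\[
K^{i,\theta}_{ij}(a,b)=K^{i,\theta}_{ji}(b,a):=\sqrt\theta\,K_{ij}(a,b)+\sqrt{1-\theta}\,K^a_{ij}(a,b),\qquad j\ne i,
\]
leaving unchanged the pairs that do not contain $i$. The covariance of $K_{ij}(a,b)$ and $K_{ij}(a',b')$ is thus preserved when $a=a'$, and multiplied by $\theta$ when $a\ne a'$.

\begin{lemma}\label{site}
The function $\theta\mapsto\E\ln Z[K^{i,\theta}]$ is nonincreasing on $[0,1]$.
\end{lemma}

\noindent{\bf Proof:}
We condition on $V$ and on the arrays of the pairs that do not contain $i$. Let $\omega=(\s_j,t_j)_{j\ne i}$ denote a configuration of the other sites, and define the cavity fields
\[
Y^\theta_{a,\omega}:=\beta\sum_{j\ne i}K_{ij}^{i,\theta}(a,t_j)\s_j,\qquad a=\pm1 .
\]
Summing over $\s_i$ we get
\[
Z[K^{i,\theta}]=\sum_{a=\pm1}\sum_\omega u_{a,\omega}\cosh Y^\theta_{a,\omega},
\]
where the coefficients $u_{a,\omega}>0$ are fixed by the conditioning and do not depend on $\theta$. The vector $Y^\theta$ is centered Gaussian and independent of the conditioning. The covariance inside each of the two blocks $a=1$ and $a=-1$ does not depend on $\theta$, while the covariance between the blocks is proportional to $\theta$. By (\ref{mono}), $\E e^{-sZ[K^{i,\theta}]}$ is nondecreasing in $\theta$ for every $s>0$. We conclude with the identity
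\[
\ln z=\int_0^\infty\frac{e^{-s}-e^{-sz}}s\,ds .
\]
Fubini's theorem applies, because for each $z$ the integrand has constant sign and $\ln Z[K^{i,\theta}]$ is integrable.
\hfill$\square$

\medskip
We now start from the family (\ref{HK}) and pass from $\theta=1$ to $\theta=0$ at the sites $1,2,\dots,N$ in turn. The covariance (\ref{covK}) is multiplied by $\mathbf 1_{\{a=a'\}}$ at site $i$ and by $\mathbf 1_{\{b=b'\}}$ at site $j$. So we end with a family $\hat K$ in which the variables $\hat K_{ij}(a,b)$, $i<j$, are {\it all independent}, with variance $2(1+\eta ab)/N$. Setting
\begin{equation}\label{Hhat}
\hat H_N(x):=\sum_{i<j}\hat K_{ij}(t_i,t_j)\s_i\s_j+\frac1{\sqrt N}\sum_iJ_{ii}t_i ,
\end{equation}
we obtain from Lemma \ref{site}
\begin{equation}\label{dec}
\E\ln Z_N(\beta,h)\le\E\ln\sum_{x\in\cX}e^{\beta\hat H_N(x)+\beta h\,\s\cdot\tau}.
\end{equation}

\subsection{Locking of the overlaps}

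Claim iii) is the infinitesimal form of Lemma \ref{site}. Let $K$ be the family (\ref{HK}), and for two configurations $x,x'$ let
\[
y_j:=\s_j\s'_j\mathbf 1_{\{t_j\ne t'_j\}}=\frac{\s_j\s_j'-\tau_j\tau_j'}2,\qquad\text{so that}\qquad
t_jy_j=\frac{\tau_j\s'_j-\s_j\tau'_j}2 .
\]
For $a'=-a$ the covariance (\ref{covK}) vanishes if $b'=b$, and equals $-2(1+\eta ab)/N$ if $b'=-b$. Hence the covariance of the Hamiltonian built from $K^{i,\theta}$ has derivative in $\theta$ equal to
\[
-\frac2N\sum_{j\ne i}y_iy_j(1+\eta t_it_j),
\]
which vanishes for $x=x'$. By Lemma \ref{site} and Lemma \ref{gauss} a), applied conditionally on $V$,
\[
0\ge\frac d{d\theta}\E\ln Z[K^{i,\theta}]\Big|_{\theta=1}=\frac{\beta^2}N\,\E\Big\langle\sum_{j\ne i}y_iy_j(1+\eta t_it_j)\Big\rangle .
\]
We sum over $i$ and add the diagonal terms:
\[
\E\Big\langle\Big(\sum_iy_i\Big)^2+\eta\Big(\sum_it_iy_i\Big)^2\Big\rangle\le(1+\eta)\sum_i\E\langle y_i^2\rangle\le\frac{(1+\eta)N}2 ,
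\]
since $\langle y_i^2\rangle=(1-\langle t_i\rangle^2)/2$. This is (\ref{lock}), because $\sum_iy_i=N(R_{11}-R_{22})/2$ and $\sum_it_iy_i=N(R_{21}-R_{12})/2$.

\section{Comparison with a convex model}\label{S3}

\subsection{The convex model}

Consider the convex quadratic form
\[
\xi_*(A):=\Big(\frac{A_{11}+A_{22}}2\Big)^2+\eta\Big(\frac{A_{12}+A_{21}}2\Big)^2 .
\]
For two configurations $x,x'$ let $d$ be the fraction of sites with $t_i\ne t_i'$, and let $e_i:=\s_i\s_i'\mathbf 1_{\{t_i=t_i'\}}$. We have
\[
S:=\frac1N\sum_ie_i=\frac{R_{11}+R_{22}}2,\qquad
\Delta:=\frac1N\sum_it_ie_i=\frac{R_{12}+R_{21}}2,\qquad
\frac1N\sum_ie_i^2=1-d .
\]
The first sum in (\ref{Hhat}) has covariance
\[
\frac1N\sum_{i\ne j}(1+\eta t_it_j)e_ie_j=N\xi_*(R)-(1+\eta)(1-d),
\]
and the second one has covariance $(1+\eta)(1-2d)$.

Let $H^*_N$ be the field obtained from (\ref{Hhat}) by replacing $J_{ii}t_i$ with $\sqrt{1+\eta}\,g_i(t_i)$, where the $g_i(\pm1)$ are new independent standard Gaussian variables. The second sum then has covariance $(1+\eta)(1-d)$. Therefore
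\begin{equation}\label{covstar}
\E H_N^*(x)H_N^*(x')=N\xi_*(R),\qquad
\E\hat H_N(x)\hat H_N(x')=N\xi_*(R)-(1+\eta)d .
\end{equation}
We denote by $Z_N^*(\beta,h)$ the partition function (\ref{Z}) with $H_N^*$ in place of $H_N$.

\begin{proposition}\label{sandwich}
Let $\kappa:=\sqrt{1+(1+\eta)/N}$. For all $N$, $\eta\in[0,1]$, $\beta>0$ and $h\in\R$,
\begin{equation}\label{sand}
0\le\E\ln Z_N(\beta,h)-\E\ln Z_N^*(\beta,h)\le\beta(\kappa-1)\,\E\max H_N^*\le3\beta .
\end{equation}
\end{proposition}

\noindent{\bf Proof:}
By (\ref{cov}) and (\ref{covstar}),
\begin{equation}\label{slep}
\E H_N^*(x)H_N^*(x')-\E H_N(x)H_N(x')=\frac N4\Big[(R_{11}-R_{22})^2+\eta(R_{12}-R_{21})^2\Big].
\end{equation}
This is nonnegative and vanishes for $x=x'$, so the first inequality follows from Lemma \ref{gauss} a).

For the second one we write $c=c(x)$ and $c'=c(x')$, and we claim that
\begin{equation}\label{incr}
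\frac1{2N}\E\big(H_N^*(x)-H_N^*(x')\big)^2=1-S^2+\eta\Big(\frac{c^2+c'^2}2-\Delta^2\Big)\ge d .
\end{equation}
The expression is affine in $\eta$, so it is enough to consider $\eta=0$ and $\eta=1$. For $\eta=0$ we use $|S|\le1-d$ and $1-(1-d)^2\ge d$. For $\eta=1$ let $n_\pm$ be the fraction of sites with $t_i=t_i'=\pm1$. Then $|S\pm\Delta|\le2n_\pm$, $n_++n_-=1-d$ and $n_+-n_-=(c+c')/2$. Hence
\[
S^2+\Delta^2\le2(n_+^2+n_-^2)=(1-d)^2+\Big(\frac{c+c'}2\Big)^2\le(1-d)^2+\frac{c^2+c'^2}2,
\]
and (\ref{incr}) follows in the same way.

By (\ref{covstar}) and (\ref{incr}),
\[
\E\big(\hat H_N(x)-\hat H_N(x')\big)^2=\E\big(H^*_N(x)-H^*_N(x')\big)^2+2(1+\eta)d\le\kappa^2\,\E\big(H^*_N(x)-H^*_N(x')\big)^2 .
\]
By Lemma \ref{gauss} a) we can then replace $\hat H_N$ with $\kappa H_N^*$ in (\ref{dec}). The second inequality in (\ref{sand}) follows from $\kappa H_N^*(x)\le H_N^*(x)+(\kappa-1)\max H_N^*$.

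Finally $\kappa-1\le(1+\eta)/(2N)\le1/N$. The field $H_N^*$ has $4^N$ coordinates of variance at most $2N$, so that $\E\max H_N^*\le N\sqrt{8\ln2}\le3N$.
\hfill$\square$

\subsection{The asymmetric case}

We prove claim iv), so let $\eta=0$ and $h=0$. The covariance of $H_N^*$ is now $(\s\cdot\s'+\tau\cdot\tau')^2/(4N)$. In other words $H_N^*$ is the SK Hamiltonian of the $2N$ spins $(\s,\tau)$. Since $\kappa-1\le1/(2N)$ and $\E\max H^{\SK}_{2N}\le2NP_*$, Proposition \ref{sandwich} gives (\ref{bounded}). Dividing by $\beta$ and letting $\beta\to\infty$ we also get
\[
0\le\E\max H_N-\E\max H_{2N}^{\SK}\le P_* .
\]

When one law stochastically dominates another, their $W_1$ distance is the difference of the means. By (\ref{slep}) and Lemma \ref{gauss} b), $\max H_N$ dominates $\max H^{\SK}_{2N}$, and this proves the second bound in (\ref{wass}).

For the first one let $\Gamma$ be an independent variable with $\Prob(\Gamma\le y)=\exp(-e^{-y})$. For a positive random variable $Z$ we have $\Prob(\ln Z+\Gamma\le y)=\E\exp(-e^{-y}Z)$. So, again by Lemma \ref{gauss} b), $\ln Z_N+\Gamma$ dominates $\ln Z_{2N}^{\SK}+\Gamma$, and by (\ref{bounded}) their distance is at most $\beta P_*$. Removing $\Gamma-\E\Gamma$ from both variables costs at most $2\E|\Gamma-\E\Gamma|\le2\pi/\sqrt6<3$.

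\section{The free energy at $h=0$}\label{S4}

\subsection{The bound at fixed overlap}

The overlap $c(x)$ takes $N+1$ values, and $\beta H_N^*$ has variance at most $2\beta^2N$. By Proposition \ref{sandwich} and Lemma \ref{gauss} c),
\begin{equation}\label{union}
\E\ln Z_N(\beta,h)\le\max_c\Big\{\beta hNc+\E\ln\sum_{x\in\cX_{c,0}}e^{\beta H_N^*(x)}\Big\}+C\sqrt{N\ln(N+1)},
\end{equation}
where the maximum is over these $N+1$ values and $C$ depends only on $\beta$.

We estimate each term with Guerra's interpolation \cite{Gu}, in the version for coupled systems due to Talagrand \cite{Ta}. We need a form of it in which the cavity fields are not tied to the covariance. Let $\lambda\in\R$, let $0<m_1\le\dots\le m_k\le1$, and let $0=Q_0\preceq\dots\preceq Q_k$ be $2\times2$ matrices. We put $m_0:=0$, $m_{k+1}:=1$ and $w_l:=m_{l+1}-m_l$, so that $(w_l)_{l=0}^k$ is a probability vector. For $z\in\R^2$ define
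\[
f_k(z):=\ln\sum_{a,b=\pm1}e^{az_1+bz_2+\lambda ab},\qquad
f_{l-1}(z):=\frac1{m_l}\ln\E e^{m_lf_l(z+g_l)},
\]
where $g_l$ is centered Gaussian with covariance $Q_l-Q_{l-1}$. For a $C^1$ function $\xi$ on $\cA$ we set
\[
\xi^\#(Q):=\max_{A\in\cA}\big(Q\cdot A-\xi(A)\big)
\]
and
\begin{equation}\label{G}
\cG_\xi(c;m,Q,\lambda):=f_0(0)-\lambda c+\frac12\big(\xi(D_c)-Q_k\cdot D_c\big)+\frac12\sum_{l=0}^kw_l\,\xi^\#(Q_l).
\end{equation}

\begin{lemma}\label{guerra}
Let $X$ be a centered Gaussian field on $\cX$ with covariance $N\xi(R)$. If $c\in[-1,1]$, $\delta\ge0$ and $\cX_{c,\delta}$ is not empty, then
\[
\frac1N\E\ln\sum_{x\in\cX_{c,\delta}}e^{X(x)}\le\cG_\xi(c;m,Q,\lambda)+L\delta,
\]
where $L$ depends only on $\xi$, $Q_k$ and $\lambda$.
\end{lemma}

For completeness we prove this lemma in Appendix \ref{AB}.

Suppose that $\xi$ is convex and that $Q_l=\nabla\xi(A_l)$ for some $A_l\in\cA$ with $A_k=D_c$. Then $\xi^\#(Q_l)=Q_l\cdot A_l-\xi(A_l)$, and a summation by parts gives the usual expression
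\begin{equation}\label{Gconv}
\cG_\xi(c;m,Q,\lambda)=f_0(0)-\lambda c-\frac12\sum_{l=1}^km_l\big(\xi^\#(Q_l)-\xi^\#(Q_{l-1})\big).
\end{equation}

\subsection{Reduction to the Parisi functional}

We claim that, for each of the $N+1$ values of $c$,
\begin{equation}\label{fixedc}
\frac1N\E\ln\sum_{x\in\cX_{c,0}}e^{\beta H_N^*(x)}\le2P(\beta).
\end{equation}
The parameters that we choose are those of Talagrand \cite{Ta} for $\eta=1$, and those of Chen \cite{Ch} for $\eta<1$.

The law of $H_N^*$ is invariant under $\tau\mapsto-\tau$, so we may suppose $c\ge0$. Fix $(m,q)$ as in (\ref{parisi}). Splitting an interval $[q_{l-1},q_l]$ into two parts with the same $m_l$ does not change $\cP(m,q)$, so we may also suppose that $q_r=c$ for some $r$. We apply Lemma \ref{guerra} with $\xi=\beta^2\xi_*$ and $\lambda=0$, with the nondecreasing sequence
\[
\tilde m_l:=\begin{cases}m_l/(1+\eta)&\text{if }l\le r,\\ m_l&\text{if }l>r,\end{cases}
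\]
and with
\[
A_l:=\begin{pmatrix}q_l&q_l\wedge c\\ q_l\wedge c&q_l\end{pmatrix},\qquad
Q_l:=\nabla\xi(A_l)=\beta^2\begin{pmatrix}q_l&\eta(q_l\wedge c)\\ \eta(q_l\wedge c)&q_l\end{pmatrix}.
\]
Since $\xi$ is a quadratic form, $\xi^\#(Q_l)=\xi(A_l)=\beta^2(q_l^2+\eta(q_l\wedge c)^2)$. Therefore
\begin{equation}\label{penalty}
\frac12\sum_{l=1}^k\tilde m_l\big(\xi^\#(Q_l)-\xi^\#(Q_{l-1})\big)=\frac{\beta^2}2\sum_{l=1}^km_l(q_l^2-q_{l-1}^2).
\end{equation}

Next we show, by downward induction on $l$, that
\[
f_l(z)\le\varphi_l(z_1)+\varphi_l(z_2).
\]
For $l=k$ this is an equality. The two coordinates of $g_l$ have variance $\beta^2(q_l-q_{l-1})$. For $l>r$ they are independent and $\tilde m_l=m_l$, so the expectation factorizes and the inequality passes from $l$ to $l-1$. For $l\le r$ they have correlation $\eta$, and Lemma \ref{gauss} d) gives
\[
\E e^{\tilde m_lf_l(z+g_l)}\le\prod_{a=1,2}\Big(\E e^{m_l\varphi_l(z_a+g_{l,a})}\Big)^{1/(1+\eta)}
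=e^{\tilde m_l[\varphi_{l-1}(z_1)+\varphi_{l-1}(z_2)]},
\]
which is again the inequality for $l-1$.

Thus $f_0(0)\le2\varphi_0(0)$. By (\ref{Gconv}) and (\ref{penalty}) we have $\cG_\xi(c;\tilde m,Q,0)\le2\cP(m,q)$. Taking the infimum over $(m,q)$ we obtain (\ref{fixedc}).

\subsection{Conclusion}

The upper bound in (\ref{main}) follows from (\ref{union}) and (\ref{fixedc}).

The lower bound is a Gaussian comparison, as in \cite{St}. Let $H^1,H^2$ be two SK Hamiltonians on $\Sigma_N$ whose couplings have correlation $\eta$. The field $H^1(\s)+H^2(\tau)$ has covariance
\[
\frac N2\Big[R_{11}^2+R_{22}^2+\eta(R_{12}^2+R_{21}^2)\Big].
\]
This is at least (\ref{cov}), with equality for $x=x'$. For $h=0$ the partition function of this field factorizes, and Lemma \ref{gauss} a) gives the lower bound in (\ref{main}). For $\eta=1$ and any $h$ the same comparison gives
\begin{equation}\label{lower2}
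\E\ln Z_N^{(2)}(\beta,h)\le\E\ln Z_N(\beta,h).
\end{equation}

By (\ref{main}) and Proposition \ref{known} we have $N^{-1}\E\ln Z_N(\beta,0)\to2P(\beta)$. Since
\begin{equation}\label{zeroT}
0\le\frac1\beta\ln Z_N(\beta,0)-\max H_N\le\frac{2N\ln2}\beta
\end{equation}
for every $\beta$, we also have $N^{-1}\E\max H_N\to2P_*$. Lemma \ref{gauss} c) and the Borel--Cantelli lemma now give (\ref{limits}). This completes the proof of claim i).

\section{The model with inertia}\label{S5}

In this section $\eta=1$ and we prove claim ii). There are three steps. We first show that the almost optimal parameters in the variational formula for two coupled replicas treat the two replicas in the same way. We then observe that for such parameters the bounds of Lemma \ref{guerra} for the coupled replicas and for $H_N^*$ almost coincide. Last, we study the common limit near $h=0$.

\subsection{Symmetry of the almost optimal paths}

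Fix $\e>0$ and write
\[
\zeta(u):=\frac{\beta^2u^2}2+\e(\cosh u-1)=\sum_{p=2,4,\dots}b_p^2u^p,\qquad
\xi_0(A):=\sum_{a,b=1}^2\zeta(A_{ab}),
\]
with all $b_p>0$. Let $H_{N,p}$ be independent pure $p$-spin Hamiltonians on $\Sigma_N$, with covariance $N(\s\cdot\s'/N)^p$. The field
\[
X_0(x):=\sum_{p=2,4,\dots}b_p\big(H_{N,p}(\s)+H_{N,p}(\tau)\big)
\]
has covariance $N\xi_0(R)$.

Given $c\in[-1,1]$, a {\it path} is a triple $\gamma=(m,A,\lambda)$, with $m$ and $\lambda$ as in Section \ref{S4} and with $0=A_0\preceq\dots\preceq A_k=D_c$. To a path we associate the matrices $Q_l:=\nabla\xi_0(A_l)$, which are nondecreasing by the Schur product theorem. We set
\[
\cG(\gamma):=\cG_{\xi_0}(c;m,Q,\lambda),\qquad G(c):=\inf_\gamma\cG(\gamma).
\]
The left hand side in Lemma \ref{guerra} is nonnegative, so that $G(c)\ge0$.

By (\ref{Gconv}), $\cG(\gamma)$ is Panchenko's functional for spins in $\{-1,1\}^2$, written for the counting measure. The multipliers of the diagonal entries cancel for these spins, and the restriction $m_1>0$ does not change the infimum, by continuity. We use his lower bound.

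\begin{proposition}[{\cite[Theorem 2]{Pa}}]\label{panchenko}
For every $c\in[-1,1]$ and $\delta>0$,
\[
\liminf_{N\to\infty}\frac1N\E\ln\sum_{x\in\cX_{c,\delta}}e^{X_0(x)}\ge G(c).
\]
\end{proposition}

We measure the asymmetry of a path by
\[
\mathrm{as}(\gamma):=\sum_{l=0}^kw_l\,\big|(A_l)_{11}-(A_l)_{22}\big| .
\]

\begin{lemma}\label{symm}
If $\cG(\gamma_n)\to G(c)$, then $\mathrm{as}(\gamma_n)\to0$.
\end{lemma}

The proof is in Appendix \ref{AC}. The principle that a symmetry of a convex model is inherited by its order parameter was developed by Bates and Sohn \cite{BS2} for the Potts spin glass, and by Issa \cite{Is} for permutation invariant models.

\subsection{Identification of the limit}

Let $\gamma$ be a path and put $\xi:=\beta^2\xi_*$. The entries of $Q_l$ are $\beta^2(A_l)_{ab}+\e\sinh(A_l)_{ab}$. Since $A_l$ is symmetric, $\nabla\xi(A_l)$ is obtained from $\beta^2A_l$ by replacing the two diagonal entries with their mean. The absolute values of the entries of $Q_l-\nabla\xi(A_l)$ therefore sum to at most $\beta^2|(A_l)_{11}-(A_l)_{22}|+5\e$, and $\xi^\#$ is $1$-Lipschitz for this norm. Moreover, since $u\sinh u\ge\cosh u-1$,
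\[
\xi^\#\big(\nabla\xi(A_l)\big)=\xi(A_l)\le\frac{\beta^2}2|A_l|^2\le Q_l\cdot A_l-\xi_0(A_l)=\xi_0^\#(Q_l).
\]
We also have $\xi(D_c)=\beta^2(1+c^2)\le\xi_0(D_c)$. Inserting these estimates in (\ref{G}) we find
\begin{equation}\label{transfer}
\cG_\xi(c;m,Q,\lambda)\le\cG(\gamma)+\frac{\beta^2}2\,\mathrm{as}(\gamma)+3\e .
\end{equation}

Now take a subsequence along which $N^{-1}\E\ln Z_N(\beta,h)$ tends to its upper limit, and along which a maximizer $c_N$ in (\ref{union}) converges to some $c$. For a fixed path ending at $D_c$ we apply Lemma \ref{guerra} to $\beta H_N^*$ with $\delta=|c_N-c|$, use (\ref{transfer}), and let $N\to\infty$. We then let the path run along a minimizing sequence. By Lemma \ref{symm},
\[
\limsup_{N\to\infty}\frac1N\E\ln Z_N(\beta,h)\le\beta hc+G(c)+3\e .
\]

On the other hand, letting $\delta\to0$ in Proposition \ref{panchenko},
\[
\beta hc+G(c)\le\liminf_{N\to\infty}\frac1N\E\ln\sum_{x\in\cX}e^{X_0(x)+\beta h\,\s\cdot\tau}
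\le\liminf_{N\to\infty}\frac1N\E\ln Z_N^{(2)}(\beta,h)+2\e .
\]
The last step is Jensen's inequality: in law, $X_0$ is the sum of $\beta H_N^{\SK}(\s)+\beta H_N^{\SK}(\tau)$ and of an independent centered Gaussian field of variance at most $4\e N$.

Since $\e$ is arbitrary, the upper limit for $Z_N$ is at most the lower limit for $Z_N^{(2)}$. Together with (\ref{lower2}) this shows that the two limits exist and are equal.

\subsection{Phase transition across $h=0$}

The function $F(\beta,\cdot)$ is convex and even, and $F(\beta,0)=2P(\beta)$.

\medskip\noindent{\bf Case $\beta>1$:}
Let $\langle\cdot\rangle_{\SK}$ be the mean over two independent samples $\s,\tau$ of the SK Gibbs measure. Under this measure $c=c(x)$ has a symmetric law. By Jensen's inequality and $|c|\ge c^2$,
\[
\ln\frac{Z_N^{(2)}(\beta,h)}{Z_N^{(2)}(\beta,0)}=\ln\big\langle\cosh(\beta hNc)\big\rangle_{\SK}\ge\beta|h|N\langle c^2\rangle_{\SK}-\ln2 .
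\]
By Gaussian integration by parts the derivative of $N^{-1}\E\ln Z_N^{\SK}$ in $\beta$ is $\frac\beta2(1-\E\langle c^2\rangle_{\SK})$. By convexity it converges to $P'(\beta)$. Hence
\[
F(\beta,h)-F(\beta,0)\ge\big(\beta-2P'(\beta)\big)|h| ,
\]
and the coefficient is positive by Proposition \ref{known}. So $F(\beta,\cdot)$ has a corner at $0$.

In terms of the dynamics, $(\beta N)^{-1}\partial_h\E\ln Z_N$ is the mean overlap between two consecutive configurations of the stationary chain. In the thermodynamic limit this overlap jumps when $h$ changes sign.

\medskip\noindent{\bf Case $\beta\le1$:}
The number of pairs with $c(x)=c$ is at most $4^Ne^{-NI(c)}$, where
\[
I(c):=\frac{1+c}2\ln(1+c)+\frac{1-c}2\ln(1-c)\ge\frac{c^2}2+\frac{c^4}{12}.
\]
For such a pair $H_N(x)$ has variance $N(1+c^2)$. The annealed bound $\E\ln Z_N\le\ln\E Z_N$ then gives
\[
F(\beta,h)\le2\ln2+\frac{\beta^2}2+\max_{c\in\R}\Big(\beta hc-\frac{c^4}{12}\Big)\le F(\beta,0)+2|\beta h|^{4/3}.
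\]
Since $F(\beta,h)\ge F(\beta,0)$, the derivative at $h=0$ exists and vanishes. This completes the proof of Theorem \ref{T}.

\appendix

\section{Gaussian inequalities}\label{AA}

Let $X,Y$ be centered Gaussian fields on a finite set, with covariances $C_X,C_Y$. Given positive weights $v(x)$ we write $Z_X:=\sum_xv(x)e^{X(x)}$.

\begin{lemma}\label{gauss}
\begin{itemize}
\item[a)] Let $\dot C:=C_Y-C_X$, let $X_\theta$ have covariance $C_X+\theta\dot C$, and let $\langle\cdot\rangle_\theta$ be the corresponding Gibbs mean. For $\theta\in[0,1]$, with one sided derivatives at the endpoints,
\[
\frac d{d\theta}\E\ln Z_{X_\theta}=\frac12\E\big\langle\dot C(x,x)-\dot C(x,x')\big\rangle_\theta .
\]
In particular, if $\E(X(x)-X(x'))^2\le\E(Y(x)-Y(x'))^2$ for all $x,x'$, then $\E\ln Z_X\le\E\ln Z_Y$.

\item[b)] Suppose that $C_X\ge C_Y$ entrywise, with equality on the diagonal. Then $\E e^{-sZ_X}\ge\E e^{-sZ_Y}$ for all $s>0$, and $\Prob(\max X\le y)\ge\Prob(\max Y\le y)$ for all $y\in\R$.

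\item[c)] Suppose that all the variances of $X$ are at most $B$. Let $U$ be either $\max X$, or the logarithm of the sum $Z_X$ restricted to a nonempty subset. Then $\E e^{s(U-\E U)}\le e^{s^2B/2}$ for all $s\in\R$. Consequently, for $n$ such variables,
\[
\E\max_{j\le n}(U_j-\E U_j)\le\sqrt{2B\ln n}.
\]

\item[d)] Let $g_1,g_2$ be jointly Gaussian and centered, with the same variance and with correlation $\eta\in[0,1]$. For nonnegative measurable functions $\phi_1,\phi_2$,
\[
\E\phi_1(g_1)\phi_2(g_2)\le\prod_{a=1,2}\big(\E\phi_a(g_a)^{1+\eta}\big)^{1/(1+\eta)} .
\]
\end{itemize}
\end{lemma}

All these statements are classical. Part a) is Gaussian integration by parts, as in the proof of the Sudakov--Fernique inequality. Part b) is Slepian's inequality together with Kahane's extension \cite{Ka}, which applies because the mixed second derivatives of $y\mapsto\exp(-s\sum_xv(x)e^{y_x})$ are nonnegative. Part c) is Gaussian concentration for Lipschitz functions, see \cite[Theorem 5.5 and Section 2.5]{BLM}. Part d) is the two function form of Nelson's hypercontractive inequality \cite{Ne}.

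\section{Proof of Lemma \ref{guerra}}\label{AB}

All fields in this proof are restricted to $\cX_{c,\delta}$. Let $g_l^i$, $i=1,\dots,N$, be copies of $g_l$, all independent of each other and of $X$. For $\theta\in[0,1]$ we consider the independent fields
\[
Y_0:=\sqrt\theta\,X,\qquad
Y_l(x):=\sqrt{1-\theta}\,\sum_{i=1}^N\big(g^i_{l,1}\s_i+g^i_{l,2}\tau_i\big),\quad l=1,\dots,k .
\]
Let $\dot C_l$ be the derivative in $\theta$ of the covariance of $Y_l$. For $0\le j\le k$ we have
\begin{equation}\label{sumC}
\sum_{l=0}^j\dot C_l(x,x')=N\big(\xi(R)-Q_j\cdot R\big).
\end{equation}
For $y\in\R^{\cX_{c,\delta}}$ define
\[
U_k(y):=\ln\sum_xe^{y_x},\qquad
U_{l-1}(y):=\frac1{m_l}\ln\E e^{m_lU_l(y+Y_l)},\qquad
u(\theta):=\frac1N\E U_0(Y_0).
\]
The quantity to be estimated is $u(1)$. At $\theta=0$ we insert in the sum the factor $\exp\{\lambda\s\cdot\tau-N\lambda c+N|\lambda|\delta\}\ge1$, and then extend the sum to all of $\cX$. The recursion factorizes over the sites, and we get
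\begin{equation}\label{u0}
u(0)\le f_0(0)-\lambda c+|\lambda|\delta .
\end{equation}

To compute $u'$ we introduce the averaging operators
\[
T_l\phi(y):=\E\Big[\phi(y+Y_l)\,e^{m_l(U_l(y+Y_l)-U_{l-1}(y))}\Big]\quad(l\ge1),\qquad T_0\phi:=\E\phi(Y_0).
\]
Let $p_l:=\nabla U_l$ and $M_l:=\nabla^2U_l+m_l\,p_l\otimes p_l$. Then $p_k$ is a probability vector and $M_k=\mathrm{diag}(p_k)-w_k\,p_k\otimes p_k$. Differentiating the identity $e^{m_lU_{l-1}(y)}=\E e^{m_lU_l(y+Y_l)}$ once and twice in $y$ we obtain
\[
p_{l-1}=T_lp_l,\qquad M_{l-1}=T_lM_l-w_{l-1}\,p_{l-1}\otimes p_{l-1}.
\]
So every $p_l$ is a probability vector and every $M_l$ is bounded. Moreover
\begin{equation}\label{TM}
T_0\cdots T_lM_l=\mathrm{diag}(\rho)-\sum_{j=l}^kw_j\nu_j,
\end{equation}
where $\rho:=T_0\cdots T_kp_k$ is a probability measure on configurations, and $\nu_j:=T_0\cdots T_j(p_j\otimes p_j)$ is a probability measure on pairs of configurations.

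By Gaussian integration by parts, $\partial_\theta U_{l-1}=T_l(\partial_\theta U_l+\frac12\dot C_l\cdot M_l)$, and the same expression with $l=0$ gives $Nu'$. Since $\partial_\theta U_k=0$, equations (\ref{TM}) and (\ref{sumC}) yield
\begin{align*}
u'(\theta)&=\frac1{2N}\sum_{l=0}^k\dot C_l\cdot T_0\cdots T_lM_l\\
&=\frac12\sum_x\rho(x)\big(\xi(D_{c(x)})-Q_k\cdot D_{c(x)}\big)
+\frac12\sum_{j=0}^kw_j\sum_{x,x'}\nu_j(x,x')\big(Q_j\cdot R-\xi(R)\big).
\end{align*}
The first term is at most $\frac12(\xi(D_c)-Q_k\cdot D_c)+L'\delta$, with $L'$ depending only on $\xi$ and $Q_k$. The second is at most $\frac12\sum_jw_j\xi^\#(Q_j)$. Integrating in $\theta$ and using (\ref{u0}) proves the lemma.

\section{Proof of Lemma \ref{symm}}\label{AC}

Fix an even $p\ge2$. For $s\in\R$ the field
\[
X_s(x):=X_0(x)+s\,b_p\big(H_{N,p}(\s)-H_{N,p}(\tau)\big)
\]
has covariance $N\xi_s(R)$, where $\xi_s=\xi_0+2sb_p^2\psi+s^2b_p^2\chi$ and
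\[
\psi(A):=A_{11}^p-A_{22}^p,\qquad\chi(A):=A_{11}^p+A_{22}^p-A_{12}^p-A_{21}^p .
\]
The function $s\mapsto\ln\sum_{x\in\cX_{c,\delta}}e^{X_s(x)}$ is convex. It is also even, as we see by exchanging $\s$ and $\tau$. Hence it is minimal at $s=0$. We apply Proposition \ref{panchenko} to $X_0$ and Lemma \ref{guerra} to $X_s$, and let $\delta\to0$. For every path $\gamma$, with its associated matrices $Q_l=\nabla\xi_0(A_l)$, this gives
\begin{equation}\label{Gs}
G(c)\le\cG_{\xi_s}(c;m,Q,\lambda)\qquad\text{for all }s\in\R .
\end{equation}

Since $\zeta''\ge\beta^2$, for every $A\in\cA$ we have
\[
Q_l\cdot A-\xi_0(A)\le\xi_0^\#(Q_l)-\frac{\beta^2}2|A-A_l|^2 .
\]
We also have $|\psi(A)-\psi(A_l)|\le2p|A-A_l|$ and $|\chi(A)|\le2$. Maximizing over $A$ we get
\[
\xi_s^\#(Q_l)\le\xi_0^\#(Q_l)-2sb_p^2\psi(A_l)+\Big(\frac{8p^2b_p^4}{\beta^2}+2b_p^2\Big)s^2 .
\]
Furthermore $\psi(D_c)=0$, so that $\xi_s(D_c)\le\xi_0(D_c)+2b_p^2s^2$. By (\ref{G}) and (\ref{Gs}) there is a constant $C_p$, independent of $\gamma$ and of $s$, such that
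\[
G(c)\le\cG(\gamma)-s\,b_p^2\sum_{l=0}^kw_l\psi(A_l)+C_ps^2 .
\]
Optimizing in $s$,
\begin{equation}\label{moments}
b_p^4\Big(\sum_{l=0}^kw_l\psi(A_l)\Big)^2\le4C_p\big(\cG(\gamma)-G(c)\big).
\end{equation}

For $a=1,2$ let $\mu_a^\gamma$ be the probability measure on $[0,1]$ that gives mass $w_l$ to the point $(A_l)_{aa}$, $l=0,\dots,k$. By (\ref{moments}), every even moment of $\mu_1^{\gamma_n}-\mu_2^{\gamma_n}$ tends to zero. Even polynomials are dense in $C[0,1]$, and the $1$-Lipschitz functions vanishing at $0$ form a compact subset of this space. Hence $W_1(\mu_1^{\gamma_n},\mu_2^{\gamma_n})\to0$.

Finally, both $(A_l)_{11}$ and $(A_l)_{22}$ are nondecreasing in $l$, and on the line the monotone coupling is optimal. Therefore $\mathrm{as}(\gamma)=W_1(\mu_1^\gamma,\mu_2^\gamma)$, and the lemma follows.

\end{document}
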